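\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\msbar}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\Heff}{\mathcal{H}}

\title{A replacement rule for the extraction of Wilson coefficients\\ to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At leading order, Wilson coefficients are read off an amplitude once its Dirac structures have been reduced to a physical basis. At higher orders, a growing tower of evanescent operators is normally matched and renormalized as well. We prove that the leading-order procedure can be kept to all orders in QCD. The result covers the flavor-changing hadronic operators up to dimension 7, including penguin, magnetic and Fierz-reordered operators, in any mass-independent scheme. For these operators there is a replacement rule, independent of the coupling and of the Beyond the Standard Model (BSM) scenario, after which a matrix acting on the physical operators alone gives the exact coefficients. We give a sufficient condition for general operators and show that semileptonic operators admit no such rule. We also prove that the Fierz-symmetric scheme for current-current operators, so far constructed up to N$^3$LO, exists at all orders.
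\end{abstract}

\section{Introduction}

The matching of BSM scenarios on Effective Field Theories (EFT) is now largely automated at one loop, with programs such as \texttt{MARTY}~\cite{marty}, \texttt{Matchmakereft}~\cite{mme} and \texttt{Matchete}~\cite{matchete}. The procedure described by Uhlrich for \texttt{MARTY}~\cite{uhlrich} is particularly simple. The amplitude is decomposed on operator structures, in a fermion ordering chosen by the user, and each Wilson coefficient is the factor in front of its operator. This procedure is limited to the Leading Order (LO).

The main obstacle beyond LO comes from evanescent operators, which vanish in four dimensions but not in $D=4-2\eps$. Replacing them by physical operators with the ``Greek'' projection~\cite{greek} is not enough. In the standard method~\cite{bw,dg,hn} they receive their own coefficients and counterterms, and this is still how the recent three-loop matching of the weak Hamiltonian was done~\cite{mason}. At one loop they can be traded for coupling-dependent shifts of the physical coefficients~\cite{ap,fuentes}. Kr\"ankl and Manashov~\cite{km} avoid finite counterterms by leaving the spinor indices open, which defines a different scheme and keeps the $D$-dimensional structures in the counterterms. The closest work to ours is by Aebischer, Pesut and Polonsky~\cite{app}. They define four-fermion evanescent operators so that these act as simple replacement rules at Next-to-Leading Order (NLO), and they obtain two-loop anomalous dimensions in this way.

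A related question is whether the coefficients depend on the fermion ordering. For current-current operators, evanescent operators preserving the Fierz symmetry have been found one order at a time: at NLO~\cite{bw}, at NNLO~\cite{egner} and, using the four-loop mixing of~\cite{brod}, at N$^3$LO~\cite{mason}.

To our knowledge, neither construction has been shown to continue to all orders. In this paper we prove that an exact replacement rule exists at all orders for flavor-changing hadronic operators up to dimension 7 (theorem~\ref{th:main}), and that the Fierz-symmetric scheme exists at all orders (theorem~\ref{th:fierz}). Both results follow from the fact that one-loop mixing always lengthens the Dirac chains. The recurrences generated by this mixing were studied at fixed points by Di Pietro and Stamou~\cite{dps} and by Ji and Manashov~\cite{jm}, who found a continuous spectrum. We use the freedom behind that spectrum to solve the matching conditions. Section~\ref{sec:def} defines the operators and the problem, and section~\ref{sec:proc} presents the procedure and the proofs.

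\section{Definitions}
\label{sec:def}

\subsection{Generalities}
\label{sec:gen}

We work to first order in the effective Hamiltonian and to all orders in $SU(N)$ QCD with $N\geq2$ and $n_f$ flavors. The coupling $a=\alpha_s/4\pi$ obeys $da/d\ln\mu^2=-a(\eps+b)$, and we write
\begin{equation}
b(a)=\sum_{j\geq0}\beta_ja^{j+1},\qquad \nabla\equiv a\,(\eps+b)\,\partial_a .
\end{equation}
All series in $a$ and $\eps$ are formal.

A \emph{sector} is the set of gauge-invariant operators with given flavor quantum numbers and mass dimension, modulo total derivatives and equations of motion. Quark masses are counted as part of the operators. An operator with $n$ quark and gluon fields carries a factor $g^{n-4}$, so that $l$-loop counterterms are of order $a^l$. Let $V$ be the space of finite linear combinations of the $D$-dimensional operators of the sector. Let $S_0:V\to W$ be the four-dimensional reduction onto the finite-dimensional space $W$ of physical operators. Its kernel $V_E$ is the space of evanescent operators.

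We use two standard results of renormalization theory.
\begin{itemize}
\item In the \msbar{} scheme~\cite{collins}, a bare Hamiltonian has finite matrix elements in $D$ dimensions exactly when $\Heff=ZC$ with $C$ regular at $\eps=0$. The term of order $a^l$ in $Z-1$ consists of poles of order at most $l$, and
\begin{equation}
\label{eq:Z}
\nabla Z=ZA,\qquad A(a)=\sum_{j\geq0}A_ja^{j+1},
\end{equation}
where the anomalous dimensions $A_j:V\to V$ do not depend on $\eps$.
\item At $\eps=0$, every renormalized operator is a combination of renormalized physical operators, with coefficients that are power series in $a$~\cite{dg,hn}.\footnote{This is not special to dimension 6. Subtracting $v\in V$ with open indices as in~\cite{km}, and contracting them afterwards, gives a finite operator $ZTv$ with $T=1+O(a)$ regular in $\eps$. Its limit depends only on $S_0v$, so that $S=S_0T^{-1}|_{\eps=0}$ in that scheme.} The physical Wilson coefficients are therefore
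\begin{equation}
\label{eq:S}
c=S(a)\,C\big|_{\eps=0},\qquad S(a)=S_0+aS_1+a^2S_2+\dots
\end{equation}
\end{itemize}
We call $S$ the \emph{scheme}. Two schemes differ by a finite, mass-independent matrix $1+O(a)$ acting on $W$. Let $B(a)=\sum_jB_ja^{j+1}$ be the physical anomalous dimension, defined by $dc/d\ln\mu^2=Bc$. Since $dC/d\ln\mu^2=AC$, equation~\eqref{eq:S} gives
\begin{equation}
\label{eq:RG4}
ab\,\partial_aS+BS-SA=0 .
\end{equation}
In particular $B_0S_0=S_0A_0$, so that $A_0$ maps $V_E$ to itself.

\paragraph{LO vs.\ higher orders}

A matching calculation provides the bare Hamiltonian $\Heff$. It is obtained from the diagrams of the full theory expanded in the light masses and momenta, because the EFT loops are then scaleless (see e.g.~\cite{mason,twoloop}). At LO, $\Heff$ is finite and $c=S_0\Heff$, which is the extraction of~\cite{uhlrich}. In general $c=S\lim_{\eps\to0}Z^{-1}\Heff$, where both $Z$ and $S$ act on the evanescent operators.

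A \emph{rule} for the scheme $S$ is a pair $(R,z)$. Here $R=S_0+\eps R_1+\eps^2R_2+\dots$ is a linear map from $V$ to $W$ that does not depend on $a$, and $z=1+O(a)$ is a matrix on $W$ whose coefficients are Laurent series in $\eps$. We require that
\begin{equation}
\label{eq:rule}
\Phi(a,\eps)\equiv z^{-1}RZ\quad\text{has no pole in $\eps$},\qquad \Phi(a,0)=S(a).
\end{equation}
If a rule exists, then for every model and at every order
\begin{equation}
\label{eq:extract}
c=\lim_{\eps\to0}\;z^{-1}R\,\Heff .
\end{equation}
The bare coefficients of the operators in the kernel of $R$, poles included, can then be deleted from the amplitude. We call a rule \emph{minimal} if $\nabla z=zB$. In that case $z-1$ consists of the usual pure poles, fixed by the physical anomalous dimension.

\subsection{(Chromo-)Magnetic and other two-quark operators}
\label{sec:two}

A \emph{hadronic flavor-changing sector} contains no leptons, conserves baryon number and has at least one non-zero flavor quantum number. Photons are free external fields. As in~\cite{cmm}, $\gamma^5$ anticommutes and appears only on flavor-changing Dirac chains. On a flavor-diagonal chain, the axial and pseudo-scalar couplings are represented by three and four Dirac matrices. Flavor conservation then keeps $\gamma^5$ out of all traces in the EFT. We assume that $\Heff$ has been calculated with the same convention.

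Up to dimension 7 such a sector is $V=V_2\oplus V_4$, with two and four quark fields respectively. Let $\Gamma^{\mu_1\dots\mu_k}$ be the antisymmetrized product of $k$ Dirac matrices. Up to mass factors and color contractions, $V_2$ is spanned by the operators $\bar q_1\,\Omega\,P_{L,R}\,q_2$ with
\begin{equation}
\Omega\in\left\{1,\ \ \Gamma^{\mu\nu}F_{\mu\nu},\ \ F_{\mu\nu}F'^{\mu\nu},\ \ \Gamma^{\mu\nu}F_{\mu\rho}F'^{\rho}{}_{\nu},\ \ \Gamma^{\mu\nu\rho\sigma}F_{\mu\nu}F'_{\rho\sigma}\right\},
\end{equation}
where $F$ and $F'$ are gluon or photon field strengths. Derivatives are removed by integration by parts, the equations of motion and the Bianchi identity, which all hold in $D$ dimensions. In four dimensions these operators are the two-quark part of the usual on-shell basis~\cite{liao}. They remain independent of each other and of the four-quark operators, so that
\begin{equation}
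\label{eq:VE}
V_E\subset V_4 .
\end{equation}

\subsection{4-fermion operators}
\label{sec:four}

At dimension 6, $V_4$ is spanned by
\begin{equation}
O_k=\left(\bar q_1\,\Gamma^{\mu_1\dots\mu_k}\,t\,q_2\right)\left(\bar q_3\,\Gamma_{\mu_1\dots\mu_k}\,t'\,q_4\right),\qquad k\geq0,
\end{equation}
with $t\otimes t'\in\{1\otimes1,\ T^A\otimes T^A\}$ and with the chiral projectors left implicit. Both fermion orderings ($q_2\leftrightarrow q_4$) are included. Different ranks and different orderings are independent in $D$ dimensions.

At dimension 7 we have $mO_k$, the operators
\begin{equation}
O'_k=\left(\bar q_1\,\Gamma^{\nu\mu_1\dots\mu_k}\,t\,q_2\right)\big(\bar q_3\,\Gamma_{\mu_1\dots\mu_k}\,t'\overset{\leftrightarrow}{D}_\nu\,q_4\big),
\end{equation}
and the same with the two chains exchanged. The \emph{degree} of an operator is its number of Dirac matrices, $2k$ for $O_k$ and $2k+1$ for $O'_k$.

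These operators span $V_4$. Indeed, a derivative contracted with the chain on which it acts is removed by the Dirac equation, which lowers the degree, and the derivative of a whole chain is moved to the other chain by parts. To see that they are independent, take a large even $D$ and keep the terms in which all $\mu_i$ are orthogonal to the momenta. For given parities of the two chains there is at most one Dirac structure for each $k$, and these terms do not vanish. Throughout, the four quarks are treated as labeled. Identical flavors only restrict $V_4$ to an antisymmetric subspace.

We will need the map on color structures
\begin{equation}
\Delta(t\otimes t')\equiv\{T^A,t\}\otimes\{T^A,t'\}.
\end{equation}
From $\{T^A,T^B\}=\delta^{AB}/N+d^{ABC}T^C$ one finds
\begin{equation}
\label{eq:Delta}
\Delta(1\otimes1)=4\,T^A\otimes T^A,\qquad
\Delta(T^A\otimes T^A)=\frac{N^2-1}{N^2}\,1\otimes1+\frac{N^2-4}{N}\,T^A\otimes T^A .
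\end{equation}
Thus $\det\Delta=-4(N^2-1)/N^2$, and $\Delta$ is invertible.

\section{The extraction procedure}
\label{sec:proc}

With a rule, Wilson coefficients are obtained in four steps at any loop order:
\begin{itemize}
\item Calculate $\Heff$ in $D$ dimensions, in whichever fermion orderings the diagrams produce.
\item Replace each operator structure by its image under $R$.
\item Read off the factors in front of the physical operators.
\item Multiply by $z^{-1}$ and set $\eps=0$.
\end{itemize}
Our main result is the following.

\begin{theorem}
\label{th:main}
Consider a hadronic flavor-changing sector of dimension at most $7$.
\begin{enumerate}
\item[(a)] Every scheme has a rule. Given representatives in $V$ of a physical basis, $R$ can be chosen to leave them unchanged.
\item[(b)] Suppose that the dimension is at most $6$, or that $V_2=0$ as for $\Delta F=2$. Then every scheme that renormalizes the two-quark operators in \msbar{} has a minimal rule.
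\end{enumerate}
\end{theorem}

Section~\ref{sec:constr} reduces the theorem to a property of the one-loop anomalous dimension, which is proved in section~\ref{sec:extr}.

\subsection{Construction of the rule}
\label{sec:constr}

The construction applies to any sector. It involves the set of numbers
\begin{equation}
\Sigma=\{\lambda+l\beta_0\ :\ \lambda\text{ is an eigenvalue of }B_0,\ \ l=0,1,2,\dots\}.
\end{equation}

\begin{proposition}
\label{prop:crit}
\begin{enumerate}
\item[(a)] If $A_0$ has no eigenvector in $V_E$ with eigenvalue in $\Sigma$, then every scheme has a rule, with $R=S_0$ on any chosen complement of $V_E$.
\item[(b)] Let $V_0\subset V$ be a subspace preserved by all $A_j$, on which $S(a)=S_0$. If $A_0$ has no eigenvalue in $\Sigma$ on the quotient $V/V_0$, then $S$ has a minimal rule.
\end{enumerate}
\end{proposition}

The proof uses an elementary fact that holds in infinite dimension.

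\begin{lemma}
\label{lem:sylv}
Let $A_0$ act on a vector space $V'$ and let $M$ be a matrix on $W$. Suppose that $A_0-\lambda$ is injective for each eigenvalue $\lambda$ of $M$. Then $XA_0-MX=Y$ has a solution $X:V'\to W$ for every linear map $Y:V'\to W$.
\end{lemma}

\begin{proof}
Take a basis of $W$ in which $M$ is upper triangular. The rows of $X$ must satisfy $X_i(A_0-M_{ii})=Y_i+\sum_{j>i}M_{ij}X_j$, and we solve these equations from the last row upwards. By injectivity, each equation defines $X_i$ consistently on the image of $A_0-M_{ii}$. Any linear extension to $V'$ is a solution.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:crit}]
We look for power series
\begin{equation}
\Phi=\sum_{l,k\geq0}a^l\eps^k\,\Phi_{l,k},\qquad \tilde B=\sum_{l,k\geq0}a^{l+1}\eps^k\,B_{l,k},
\end{equation}
with $\Phi_{l,0}=S_l$ and $B_{l,0}=B_l$, such that
\begin{equation}
\label{eq:RGD}
\nabla\Phi+\tilde B\Phi-\Phi A=0 .
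\end{equation}
This is enough. Indeed, define $z=1+O(a)$ order by order from $\nabla z=z\tilde B$. Equations~\eqref{eq:Z} and~\eqref{eq:RGD} give $\nabla(z\Phi Z^{-1})=0$. Hence $z\Phi Z^{-1}$ does not depend on $a$ and equals $R\equiv\Phi(0,\eps)$, which is condition~\eqref{eq:rule}.

The terms of order $\eps^0$ in~\eqref{eq:RGD} vanish by~\eqref{eq:RG4}. For $k\geq1$, the coefficient of $a^{l+1}\eps^k$ reads
\begin{equation}
\label{eq:rec}
\Phi_{l,k}A_0-(B_0+l\beta_0)\,\Phi_{l,k}-B_{l,k}S_0=Y_{l,k},
\end{equation}
with
\begin{equation}
\label{eq:Y}
Y_{l,k}=(l+1)\Phi_{l+1,k-1}+\sum_{j=1}^{l}\Phi_{l-j,k}\big[(l-j)\beta_j-A_j\big]+\sideset{}{'}\sum_{j,i}B_{j,i}\,\Phi_{l-j,k-i}.
\end{equation}
The last sum runs over $0\leq j\leq l$ and $0\leq i\leq k$, without $(j,i)=(0,0)$ and $(l,k)$. Every unknown in $Y_{l,k}$ has a smaller $k$, or the same $k$ and a smaller $l$. We can therefore solve~\eqref{eq:rec} by induction on $k$ and, for each $k$, on $l$.

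(a) The term $B_{l,k}S_0$ vanishes on $V_E$, and $A_0$ preserves $V_E$. Lemma~\ref{lem:sylv} with $M=B_0+l\beta_0$ thus gives $\Phi_{l,k}$ on $V_E$. We set $\Phi_{l,k}=0$ on the chosen complement. The map $\Phi_{l,k}A_0-M\Phi_{l,k}-Y_{l,k}$ now vanishes on the kernel of $S_0$. It is therefore of the form $B_{l,k}S_0$, which defines $B_{l,k}$.

(b) We set $B_{l,k}=0$ for $k\geq1$, so that $\tilde B=B$. We also require that $\Phi_{l,k}$ vanishes on $V_0$ for $(l,k)\neq(0,0)$, which holds for $k=0$ by hypothesis. For $k\geq1$, $Y_{l,k}$ does not contain $\Phi_{0,0}$ and the $A_j$ preserve $V_0$, so $Y_{l,k}$ vanishes on $V_0$ by induction. Equation~\eqref{eq:rec} is then an equation for maps defined on $V/V_0$, and lemma~\ref{lem:sylv} solves it.
\end{proof}

A correction of relative order $a^L$ has poles of order at most $L$, so it requires $R$ only up to $\eps^L$. By~\eqref{eq:Y}, these terms are built from $S_l$ with $l\leq L$ and from $A_j$, $B_j$, $\beta_j$ with $j<L$. These are the $L$-loop data of the EFT, and they are needed once for each sector.

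\subsection{Wilson coefficient extraction}
\label{sec:extr}

It remains to show that four-quark operators are never eigenvectors of $A_0$.

\begin{lemma}
\label{lem:raise}
In a sector of theorem~\ref{th:main}, let $v\in V_4$ be non-zero. Then $(A_0-\lambda)v\notin V_2$ for every number $\lambda$.
\end{lemma}

\begin{proof}
Renormalization never lowers the power of the quark masses. We therefore keep only the lowest power present in $v$ and use massless propagators. Let $n$ be the highest degree in this part of $v$. We calculate the four-quark terms of degree $n+4$ in $A_0v$, in the Feynman gauge. The ultraviolet poles are polynomial in the external momenta, which can be taken on shell.

\emph{Gluon exchanged between the two chains.} Let $q$ be the momentum that a quark receives from the gluon. An incoming or an outgoing quark gives respectively
\begin{equation}
(\slashed p+\slashed q)\gamma^\mu u(p)=(2p^\mu+\slashed q\gamma^\mu)\,u(p),\qquad
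\bar u(p)\gamma^\mu(\slashed p-\slashed q)=\bar u(p)\,(2p^\mu-\gamma^\mu\slashed q).
\end{equation}
The rank of the chain rises by at most two. In both cases, the part in which it rises by two is the antisymmetrized product of the chain with $q_\alpha\Gamma^{\alpha\mu}$. The same holds on the other chain with $-q$. For $O'_k$ the derivative produces an additional term linear in $q$. This $q$ is antisymmetrized with the one already present on the same chain, so the term drops out.

The four diagrams thus have the same logarithmically divergent term of highest degree, in which the operator is antisymmetrized with $q_\alpha q_\beta\,\Gamma^{\alpha\mu}\otimes\Gamma^{\beta}{}_{\mu}/(q^2)^3$. Their color factors add up to $\Delta$. Averaging $q_\alpha q_\beta$ to $q^2g_{\alpha\beta}/4$ gives
\begin{equation}
\label{eq:raise}
O_k\to\tfrac14\Delta\,O_{k+2},\qquad O'_k\to\tfrac14\Delta\,O'_{k+2},
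\end{equation}
up to terms of lower degree. The flavors, the ordering and the chiralities are unchanged.

\emph{Other diagrams with four external quarks.} If both ends of the gluon are on the same chain, $\gamma^\mu$ and $\gamma_\mu$ cannot both be antisymmetrized, so the degree rises by less than four. A gluon emitted by the covariant derivative adds only two Dirac matrices. Field and mass renormalization do not change the degree.

\emph{Penguin diagrams.} Their counterterms contain two quark fields. They give four-quark operators only through the equation of motion of the gluon. One chain is then a single $\gamma^\mu$ and the other has rank at most two, so the degree is at most $3<n+4$.

The terms of degree $n+4$ in $(A_0-\lambda)v$ are therefore the image under~\eqref{eq:raise} of the terms of degree $n$ in $v$. They do not vanish, because $\Delta$ is invertible.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}]
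By~\eqref{eq:VE} and lemma~\ref{lem:raise}, $A_0$ has no eigenvector in $V_E$, and proposition~\ref{prop:crit}(a) gives (a).

For (b) we take $V_0=V_2$. The case of dimension below 6 is trivial, since then $V=V_2$. At dimension 6, every element of $V_2$ contains a quark mass and no element of $V_4$ does, so all $A_j$ preserve $V_2$. The same is clear if $V_2=0$. The hypothesis on the scheme means that $S=S_0$ on $V_2$. By lemma~\ref{lem:raise}, $A_0$ has no eigenvector in $V/V_2$, and proposition~\ref{prop:crit}(b) applies.
\end{proof}

\paragraph{The rule at order $\eps$}

In practice, equation~\eqref{eq:rec} is solved one degree at a time by inverting $\Delta$. As an example we take dimension-6 operators with four different flavors. With $w_k=k(D-k+1)$, the chains $\Gamma^{(k)}$ of rank $k$ satisfy
\begin{equation}
\begin{split}
\gamma^\mu\Gamma^{(k)}\otimes\gamma_\mu\Gamma_{(k)}&=O_{k+1}+w_kO_{k-1},\\
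\gamma^\mu\Gamma^{(k)}\otimes\Gamma_{(k)}\gamma_\mu&=(-1)^k\,(O_{k+1}-w_kO_{k-1}),\\
\gamma^\mu\Gamma^{(k)}\gamma_\mu\otimes\Gamma_{(k)}&=(-1)^k\,(D-2k)\,O_k ,
\end{split}
\end{equation}
and so do their mirror images. The pole of each current-current diagram applies one of these operations twice~\cite{bw,dg}, with respective weights $-\frac14$, $\frac14$ and $\frac14$. The summed color factors are $(\Delta-N\Pi)/2$, $(\Delta+N\Pi)/2$ and $2C_F-N\Pi$, where $\Pi$ projects on $T^A\otimes T^A$. Field renormalization adds $-2C_F$. The one-loop pole is thus $aK/\eps$, with
\begin{equation}
\label{eq:K}
\begin{split}
KO_k&=-\tfrac14\Delta\,(O_{k+2}+w_kw_{k-1}O_{k-2})+\delta_kO_k,\\
\delta_k&=\tfrac14(D-2k)^2(2C_F-N\Pi)+\tfrac14(w_k+w_{k+1})N\Pi-2C_F .
\end{split}
\end{equation}

We expand $K=-A_0+\eps K_1+\dots$ The remaining finite terms of the matrix element depend only on the four-dimensional value of the operator, so that
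\begin{equation}
\label{eq:S1}
S_1=S_0K_1\quad\text{on }V_E .
\end{equation}
Equation~\eqref{eq:rec} for $(l,k)=(0,1)$ then states that $RK=\kappa R+O(\eps^2)$ for some matrix $\kappa(\eps)$. This is the absence of finite evanescent-to-physical mixing required in~\cite{app}, imposed here on the sum of the diagrams.

For left-handed chains of odd rank, write $RO_k=r_kO_1$, where $r_k$ is a color matrix and $r_1=1$. The equation for $k=1$ gives $\kappa=\delta_1-r_3\Delta/4$. The others give, up to $O(\eps^2)$,
\begin{equation}
\label{eq:rk}
r_{k+2}=\big[r_3\Delta\,r_k+4(r_k\delta_k-\delta_1r_k)\big]\Delta^{-1}-w_kw_{k-1}\,r_{k-2}.
\end{equation}
The scheme of~\cite{bw} corresponds to $r_3=6+2\eps$. Since $\delta_3-\delta_1=2\eps(4C_F-3N\Pi)$, we find
\begin{equation}
\label{eq:r5}
r_5=84\eps+48\eps\,(4C_F-3N\Pi)\Delta^{-1}.
\end{equation}

Let $G^{(m)}$ be the operator with the ordinary product $\gamma^{\mu_1}\cdots\gamma^{\mu_{2m+1}}P_L$ on both chains. Then
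\begin{equation}
G^{(1)}=O_3+(3D-2)O_1,\qquad G^{(2)}=O_5+(10D-20)O_3+\big[w_3w_2+(3D-2)^2\big]O_1 ,
\end{equation}
which gives table~\ref{tab:rule}. The Greek projection would give $256-224\eps$ for $G^{(2)}$ in both color channels. No such color-blind map on $V$ can be a rule, because the second term of~\eqref{eq:r5} is the same for every scalar $r_3=6+O(\eps)$ and is not a multiple of the identity.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|}
\hline
Structure & Factor of $O_1$ with $1\otimes1$ & Factor of $O_1$ with $T^A\otimes T^A$\\\hline\hline
$G^{(1)}$ with $1\otimes1$ & $16-4\eps$ & $0$\\\hline
$G^{(1)}$ with $T^A\otimes T^A$ & $0$ & $16-4\eps$\\\hline
$G^{(2)}$ with $1\otimes1$ & $256-296\eps$ & $-198\eps$\\\hline
$G^{(2)}$ with $T^A\otimes T^A$ & $64\eps$ & $256-176\eps$\\\hline
\end{tabular}
\caption{\label{tab:rule}First entries of the rule at order $\eps$ for $N=3$, in the scheme of~\cite{bw}. Longer chains follow from equation~\eqref{eq:rk}.}
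\end{table}

\subsection{The fermion ordering}
\label{sec:fierz}

Since $V$ contains both orderings, a rule converts either of them to the chosen physical basis. One may ask for more, namely that the renormalized operators of the two orderings obey the four-dimensional Fierz identity when they are defined with the same evanescent constants.

Following~\cite{egner,mason}, we take four different flavors. Let $Q_1$ and $Q_2$ be the operators $\gamma^\mu P_L\otimes\gamma_\mu P_L$ with crossed and singlet color indices respectively, and define
\begin{equation}
\label{eq:E}
E_i^{(m)}=G_i^{(m)}-\Big(16^m+\sum_{k\geq1}e^{(i)}_{m,k}\,\eps^k\Big)Q_i,\qquad m\geq1,\quad i=1,2 .
\end{equation}
Let $[Q]=([Q_1],[Q_2])$ be the operators minimally subtracted in this basis, at $\eps=0$. The finite counterterms of~\cite{bw,dg} change only the renormalized $E_i^{(m)}$ and play no role here. Let $\tau$ exchange the flavors $q_1$ and $q_3$, so that $\tau[Q]$ are the operators of the other ordering. The scheme is \emph{Fierz-symmetric} if
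\begin{equation}
\tau[Q]=[Q]\,\sigma,\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\begin{theorem}
\label{th:fierz}
Let $N\geq3$, and give arbitrary $n_f$-independent values to the $e^{(i)}_{m,k}$ with $k<m$. There is exactly one $n_f$-independent choice of the $e^{(i)}_{m,k}$ with $k\geq m$ for which the scheme is Fierz-symmetric to all orders and for all $n_f$.
\end{theorem}

\begin{proof}
By~\eqref{eq:S}, $\tau[Q]=[Q]\,\sigma F$ for a matrix $F=1+O(a)$. Suppose that the constants with $k<L$ have been chosen so that $F=1+a^LF_L+\dots$ From $\tau^2=1$ we get $\sigma F_L\sigma=-F_L$. An $L$-loop diagram has at most $L-1$ closed quark loops. Hence $F_L$ is a polynomial of degree at most $L-1$ in $n_f$, or equivalently in $\beta_0$.

\emph{Effect of the constants of order $\eps^L$.} Shift $e^{(i)}_{m,L}$ by $\xi^{(i)}_m$, and let $\xi_m=\mathrm{diag}(\xi_m^{(1)},\xi_m^{(2)})$. The coordinates of a bare Hamiltonian in the basis~\eqref{eq:E} are multiplied by $1+\eps^LU$, where $UQ_i=0$ and $UE_i^{(m)}=\xi_m^{(i)}Q_i$. With $Z$ taken in this basis,
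\begin{equation}
(1+\eps^LU)\,Z=Z\,(1+\eps^LZ^{-1}UZ).
\end{equation}
The last factor has no pole up to order $a^L$. The factorization into a minimal factor and a regular one is unique. Up to this order $Z$ is therefore unchanged, and the renormalized coefficients at $\eps=0$ are multiplied by $1+a^LU_L$. Here $U_l$ is the coefficient of $(a/\eps)^l$ in $Z^{-1}UZ$.

Let $\mathcal DX=XA_0-A_0X$. The leading poles of~\eqref{eq:Z} give $(l+1)U_{l+1}=(\mathcal D-l\beta_0)U_l$, so that
\begin{equation}
\label{eq:UL}
U_L=\frac1{L!}\prod_{l=0}^{L-1}(\mathcal D-l\beta_0)\,U=\frac1{L!}\sum_{n=1}^{L}s(L,n)\,\beta_0^{L-n}\,\mathcal D^nU .
\end{equation}
The $s(L,n)$ are the Stirling numbers of the first kind, which are non-zero for $1\leq n\leq L$. Let $J$ be the $2\times2$ matrix of $S_0U_L$ on the span of $Q_1,Q_2$. The shift multiplies $[Q]$ on the right by $1-a^LJ+O(a^{L+1})$. It leaves the lower orders of $F$ unchanged and replaces $F_L$ by $F_L+\sigma J\sigma-J$. The same argument shows that constants with $k>L$ do not affect $F_L$. We must therefore solve
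\begin{equation}
\label{eq:J}
J-\sigma J\sigma=F_L
\end{equation}
identically in $\beta_0$.

\emph{Triangular form.} Here $A_0$ does not depend on $n_f$. By~\eqref{eq:raise}, $A_0^jQ$ contains only the $E^{(m)}$ with $m\leq j$, and its component on $E^{(j)}$ is $(\Delta/4)^j$. Hence $S_0\mathcal D^nU$ acts on $Q$ as $\xi_n(\Delta/4)^n$ plus terms in $\xi_1,\dots,\xi_{n-1}$. The coefficient of $\beta_0^{L-n}$ in~\eqref{eq:J} thus determines $\xi_n$ from the previous ones, for $n=1,\dots,L$, provided that
\begin{equation}
\label{eq:map}
\xi\mapsto\xi\Delta^n-\sigma\,\xi\Delta^n\,\sigma
\end{equation}
is a bijection from the diagonal matrices to the matrices that anticommute with $\sigma$.

\emph{The determinant.} A matrix anticommuting with $\sigma$ is fixed by its first row. With $M=(N\Delta)^n$, this row in~\eqref{eq:map} is proportional to
\begin{equation}
\big(\xi^{(1)}M_{11}-\xi^{(2)}M_{22},\ \ \xi^{(1)}M_{12}-\xi^{(2)}M_{21}\big).
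\end{equation}
We therefore need $d_n\equiv M_{11}M_{21}-M_{12}M_{22}\neq0$. In the basis $(Q_1,Q_2)$, equation~\eqref{eq:Delta} and the Cayley--Hamilton theorem give
\begin{equation}
N\Delta=\begin{pmatrix}N^2-2&2N\\N&-2\end{pmatrix},\qquad M=y_n\,N\Delta+4(N^2-1)\,y_{n-1},
\end{equation}
with $y_0=0$, $y_1=1$ and $y_{n+1}=(N^2-4)y_n+4(N^2-1)y_{n-1}$. It follows that
\begin{equation}
d_n=Ny_n\big[(N^2+2)\,y_n-4(N^2-1)\,y_{n-1}\big].
\end{equation}
Clearly $d_1>0$. For $n\geq2$ we have $y_n\geq(N^2-4)y_{n-1}>0$. The bracket is then at least $(N^4-6N^2-4)\,y_{n-1}$, which is positive for $N\geq3$. Equation~\eqref{eq:J} thus has exactly one $n_f$-independent solution $\xi_1,\dots,\xi_L$, and the theorem follows by induction on $L$.
\end{proof}

These formulas can be compared with explicit calculations for $N=3$. For $L=2$ and $\xi_1=x\cdot1$, equations~\eqref{eq:K} and~\eqref{eq:UL} give $B_0=3\sigma-1$ and
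\begin{equation}
2J=\tfrac1{16}\,\xi_2\Delta^2+x\left(\tfrac14[\Delta,B_0]-2\Delta^2-\tfrac14\beta_0\Delta\right).
\end{equation}
The shifts that keep the Fierz symmetry, i.e.\ those with $J=\sigma J\sigma$, are
\begin{equation}
\xi_2^{(1)}=\Big(\frac{10388}{115}-\frac85n_f\Big)x,\qquad \xi_2^{(2)}=\Big(\frac{19028}{115}-\frac85n_f\Big)x .
\end{equation}
These are exactly the slopes of the one-parameter family in equation~(23) of~\cite{egner}. Moreover, $d_2=3\cdot5\cdot23$ and $d_3=3\cdot57\cdot467$. These factors appear in the denominators of the three-loop coefficients of~\cite{mason}, for example in $27550665=45\cdot23\cdot57\cdot467$.

\subsection{Generalization to other operators}
\label{sec:other}

Proposition~\ref{prop:crit} uses only the two results quoted in section~\ref{sec:gen}. It therefore applies to operators of any dimension in a theory with one coupling. Whenever the one-loop anomalous dimension has no evanescent eigenvector with eigenvalue in $\Sigma$, a rule exists to all orders. Some condition of this kind is necessary.

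\begin{proposition}
\label{prop:nogo}
The dimension-6 semileptonic operators $(\bar s\,\Gamma^{(k)}P_{L,R}\,b)(\bar\ell\,\Gamma_{(k)}P_{L,R}\,\ell)$, with QCD corrections only, have no rule in any scheme.
\end{proposition}

\begin{proof}
Gluons couple to one chain only, so $KO_k=C_F\big[\frac14(D-2k)^2-1\big]O_k$. For left-handed chains, the evanescent operator $e=O_3-6O_1$ then has $A_0e=0$, and~\eqref{eq:S1} gives $S_1e=24C_FO_1$.

Suppose that a rule exists, with $z=1+az_1+\dots$ At order $a$, condition~\eqref{eq:rule} reads
\begin{equation}
RA_0/\eps-z_1R=S_1+O(\eps).
\end{equation}
Since $S_0$ is surjective, $R$ has a right inverse that is regular at $\eps=0$. Hence $z_1=B_0/\eps+O(1)$. Applying the equation to $e$ gives $-B_0R_1e=24C_FO_1$. But $B_0$ is diagonal and vanishes on $O_1$, so $O_1$ is not in its image.
\end{proof}

The obstruction is the known finite renormalization $1-4C_Fa$ of the axial current~\cite{larin}, and it involves only finitely many operators. In this ordering each $O_k$ is renormalized like a tensor current of rank $k$. For $k\geq5$ the renormalized current vanishes in four dimensions, so these operators can be deleted. In the ordering $(\bar s\,\Gamma\,\ell)(\bar\ell\,\Gamma\,b)$, equation~\eqref{eq:raise} holds with $\Delta$ replaced by $C_F$, and proposition~\ref{prop:crit}(b) gives a minimal rule. Only the ranks $k\leq4$ of the first ordering have to be renormalized separately.

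\section{Conclusion}

We showed that the LO extraction of Wilson coefficients described in~\cite{uhlrich} extends to all orders in QCD for hadronic flavor-changing operators up to dimension 7. The four-dimensional reduction is replaced by an $\eps$-dependent one, and the result is multiplied by a matrix on the physical operators. We also showed that semileptonic operators have no such rule, and that the Fierz-symmetric scheme for current-current operators can be continued to every order.

The procedure has two useful properties:
\begin{itemize}
\item The rule depends on the sector, the scheme, $N$ and $n_f$, but not on $\alpha_s$ or on the BSM model. It can be stored as a table of numbers.
\item It reproduces any given mass-independent scheme, so existing anomalous dimensions and matrix elements can be used without conversion.
\end{itemize}

The results concern single insertions of the Hamiltonian, with QCD corrections in the EFT and the $\gamma^5$ convention of section~\ref{sec:two}. The rule applies to matching, and we make no claim about its use in low-energy matrix elements. Its construction still requires the renormalization of the evanescent operators, once for each sector. We gave explicit entries only at order $\eps$, the others being defined by the recursion~\eqref{eq:rec}, and we have not implemented it in a program. Beyond dimension 7, the hypothesis of proposition~\ref{prop:crit} remains to be checked sector by sector.

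\end{document}
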